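\documentclass[11pt]{amsart}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rk}{Remark}
\def\eps{\varepsilon}
\def\dt{\delta}
\def\vt{\vartheta}
\def\ph{\varphi}
\def\pt{\partial}
\def\cJ{\mathcal J}

\title[Energy growth by encounters with the planet]{Energy Growth in a Restricted Planar Four-Body Problem by Encounters with the Planet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give an elementary proof of Xue's theorem on linear energy growth in the Sun-Jupiter-Planet-Asteroid problem, and we remove its transversality assumption. The asteroid moves on a comet-like orbit. At each perihelion, Jupiter sets the duration of the next revolution so that the returning asteroid passes ahead of the planet and loses angular momentum. The proof uses no invariant manifolds, no shadowing theorem and no numerics.
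\end{abstract}
\maketitle

\section{Introduction}

In this paper, we study the restricted planar four-body problem (RP4BP) introduced by Xue \cite{X}. The sun, Jupiter and a planet have masses $1-\mu$, $\mu$ and $\dt$. The first two move on nearly circular orbits at distance about $1$ from each other. The planet moves on a nearly elliptic orbit with semi-major axis
\[R=\eps^{-2/3}.\]
We identify the plane with $\mathbb C$, put the center of mass at the origin, and write $q_J-q_S=\rho e^{i\vt}$. In the frame turning with the Sun-Jupiter line, a massless asteroid at $q$ has energy
\begin{equation}\label{H}
H=\frac12|\dot q|^2-\dot\vt\,q\times\dot q-\frac{1-\mu}{|q-q_S|}-\frac{\mu}{|q-q_J|}-\frac{\dt}{|q-q_P|},
\end{equation}
where $\dot q$ is the inertial velocity. This is the Hamiltonian $H_{A,rot}$ of \cite{X}, in Cartesian instead of Delaunay variables. For $\dt=0$ it is the Hamiltonian of the restricted planar circular three-body problem (RPC3BP), and it is conserved.

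Theorem 1 of \cite{X} says the following. Let $\mu$ be small. Suppose that on each level of an energy interval $(\hat h_-,\hat h_+)$ the RPC3BP has small Lyapunov orbits around $L_1$ and $L_2$, with transversal heteroclinic connections. Then, for small $\eps$ and $\dt$ with $\dt=O(\eps^3)$, there is an orbit on which $H$ grows from $h_-$ to $h_+$ within time $\mathrm{const}/(\dt\eps^{1/3})$. Here $h_\pm$ are independent of $\eps,\dt$ and arbitrarily close to $\hat h_\pm$. The argument there rests on the persistence of normally hyperbolic cylinders and on the theorem of Gelfreich and Turaev \cite{GT}. The transversality is left as an assumption.

Our main result needs no such assumption.

\begin{Thm}\label{main}
There are $\mu_0,c_0>0$ such that for each $0<\mu<\mu_0$ there are $c,C,\eps_0>0$ with the following property. Let $\eps<\eps_0$, let $0<\dt<\dt_0(\eps)$, and let $h_-<h_+$ be any two numbers in $[-\frac32-c_0,-\frac32+c_0]$. Then the RP4BP has an orbit with
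\[H(0)=h_-,\qquad H(t_+)=h_+,\qquad 0<t_+\le C/(\dt\eps^{1/3}).\]
For $0\le t\le t_+$ the growth is linear,
\begin{equation}\label{linear}
c\,\dt\eps^{1/3}t-C\dt R\le H(t)-h_-\le C\dt\eps^{1/3}t+C\dt R,
\end{equation}
and the asteroid stays at distance at least $1/10$ from the sun and Jupiter and at least $c\eps^{-1/3}$ from the planet.
\end{Thm}

In Theorem \ref{main}, $\dt$ is chosen after $\eps$. The same is true in \cite{X}, where the motion of the massive bodies is obtained by continuation in $\dt$ at fixed $\eps$. The conclusion of Xue's theorem, which concerns $H$ at two times, also holds uniformly in the whole range $\dt=O(\eps^3)$. If a close approach to the planet is allowed, its proof takes half a page.

\begin{Thm}\label{single}
Fix $0<\mu\le1/2$ and $h_-<h_+$. Let $\eps$ be small and $0<\dt\le\eps^2$. Consider any motion of the three massive bodies which at time $0$ satisfies
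\[R/3\le|q_P|\le2R,\qquad|\dot q_P|\le2\eps^{1/3},\qquad|\rho-1|+|\dot\rho|+|\dot\vt-1|\le1/2.\]
Then there is a collision-free orbit with $H(0)=h_-$ and $H(t_+)=h_+$, where $0<t_+\le\dt\eps^{-4/3}\le1/(\dt\eps^{1/3})$.
\end{Thm}

\begin{Rk}
We compare these statements with that of \cite{X}.
\begin{itemize}
\item The energy of $L_1$ tends to $-3/2$ as $\mu\to0$, and the energy of a Lyapunov orbit tends to that of $L_1$ as the orbit shrinks. So the interval $[\hat h_-,\hat h_+]$ lies in the range of Theorem \ref{main}, and we may take any $h_-<h_+$ in it. Thus each of the two theorems gives Xue's conclusion.
\item Theorem \ref{single} is a single scattering event. Theorem \ref{main} gives diffusion in the usual sense: the perturbing force is $O(\dt)$ along the whole orbit, and the growth is the sum of many small gains.
\item The orbits described in \cite{X} follow the heteroclinic cycle. This is not part of the statement of the theorem there, and we do not prove it. Our orbits are different.
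\item In \cite{X} the perturbation is written as a function of $\eps t$. In the rotating frame the planet turns with angular velocity close to $-1$, so we do not use this representation. We work with the true time dependence of \eqref{H}.
\end{itemize}
\end{Rk}

The orbit of Theorem \ref{main} behaves as follows. It is nearly parabolic, with angular momentum near $3/2$ and perihelion near $9/8$. It returns to perihelion after each time interval of order $1/\eps$. A tiny change in the phase of Jupiter at perihelion changes the length of this interval substantially. We use this freedom to make the asteroid pass ahead of the planet at a distance of order $\eps^{-1/3}$. Each such pass raises the energy by an amount of order $\dt R$, which gives the rate $\dt R\eps=\dt\eps^{1/3}$.

The ingredients have a long history. The control of a long excursion by the phase at the previous passage goes back to Sitnikov and Alekseev, see Moser \cite{Mo}. It was carried over to the RPC3BP, with a Melnikov integral along a parabola, by Llibre and Sim\'o \cite{LS}. In astronomy it is known as the Kepler map \cite{P,CV}. The change of a comet's angular momentum by a passing body is classical \cite{O}, and Bolotin \cite{B} used chains of near collisions to change the Jacobi constant in the elliptic problem. Proving hyperbolicity by an increasing quadratic form is the method of Lewowicz \cite{L} and Wojtkowski \cite{W}.

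Diffusion along nearly parabolic orbits of the elliptic restricted problem, at large angular momentum, is proved in \cite{DKRS,GPS}. Diffusion near Lyapunov orbits in three-body problems is obtained with computer assistance in \cite{CGL,CG}. Closest to our setting, Seara and Zhang \cite{SZ} construct oscillatory orbits in a Sun-Jupiter-Planet-Asteroid system. Their asteroid stays outside the orbit of the planet, and they leave diffusion for future work. We use no theorem from any of these papers, and from \cite{X} we take only the definition of the system.

The paper is organized as follows. In Section \ref{s:single}, we prove Theorem \ref{single}. In Section \ref{s:conf}, we describe the configuration and write the equations of motion. In Section \ref{s:circ}, we study one revolution of the asteroid in the RPC3BP. In Section \ref{s:planet}, we aim this revolution at the planet, compute the gain of energy and prove Theorem \ref{main}. An appendix contains the estimates on the massive bodies.

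\section{A single encounter with the planet}\label{s:single}

\begin{proof}[Proof of Theorem \ref{single}]
Let $\lambda\ge1$ be a constant to be chosen, and put
\[d=\frac{\dt}{\lambda\eps},\qquad t_1=\frac{d}{40\eps^{1/3}}\le\dt\eps^{-4/3}\le\eps^{2/3}.\]
Choose the axes so that $q_P(0)>0$. Start the asteroid just ahead of the planet, at $q(0)=q_P(0)+id$, with $\dot q(0)=iy/R$ and $y$ real and bounded.

On $[0,t_1]$ we have $|\dot q_P|\le3\eps^{1/3}$ and $\dot\vt=\dot\vt(0)+o(1)$ as $\eps\to0$. As long as $|\dot q|\le\eps^{1/3}$, the vector $q-q_P$ stays within $d/10$ of $id$, so $\dot q$ changes by $O\big((\dt/d^2+R^{-2})t_1\big)=O(\lambda/R)$. Since $1/R=o(\eps^{1/3})$, these bounds hold on all of $[0,t_1]$. Hence $G=q\times\dot q$ is bounded. The other terms of \eqref{H} are small, because $\dt/d=\lambda\eps$. Therefore
\[H=-\dot\vt(0)\,G+o(1).\]
As $G(0)=y\,q_P(0)/R$, the intermediate value theorem gives a bounded $y$ with $H(0)=h_-$. Next,
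\[\dot G=\dt\,\frac{q\times(q_P-q)}{|q_P-q|^3}+O(1/R)\le-\frac{c\,\dt R}{d^2}+O(1/R)\]
with an absolute constant $c>0$. So $G(t_1)-G(0)\le-c\lambda/40+o(1)$. Since $\dot\vt(0)\ge1/2$, we can fix $\lambda$ so that $H(t_1)>h_+$. Then $H=h_+$ at an intermediate time.
\end{proof}

\section{The configuration and the equations of motion}\label{s:conf}

\subsection{The Sun-Jupiter-Planet system}\label{s:sjp}
We recall the motion which defines the problem in \cite[Section 3.1]{X}. Fix an integer $k\ge1$ and an eccentricity $0<e<1/2$, and let $\eps=k/m$ with $m$ a large integer. For $\dt=0$ we have $\rho=1$ and $\vt=t$. The planet then follows an orbit of the RPC3BP which is periodic in the rotating frame, with period $2\pi k/\eps+O(1)$. Its initial osculating ellipse is direct, with semi-major axis $(1+o(1))R$ and eccentricity $e+o(1)$. For small $\dt>0$ this motion is continued to a solution of the three-body problem which is periodic up to a rotation, with total angular momentum $\mu(1-\mu)+O(\dt\eps^{-1/3})$.

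Let $B=(1-\mu)q_S+\mu q_J=-\dt q_P$ be the center of mass of the sun and Jupiter. The following lemma is proved in the appendix.

\begin{Lm}\label{back}
Let $\eps$ be small and $\dt<\dt_0(\eps)$.

(a) Uniformly in $t_0$, the curve $s\mapsto R^{-1}(q_P-B)(t_0+s/\eps)$ is $o(1)$-close, in $C^1$ on bounded intervals, to a direct Kepler motion with semi-major axis $1$ and eccentricity $e$.

(b) At all times, $|\rho-1|+|\dot\rho|+|\dot\vt-1|\le C\dt\eps^{-1/3}$, with $C$ independent of $\eps,\dt$.
\end{Lm}

\subsection{The equations for the asteroid}
Put
\[r=|q-B|,\qquad p=\dot r,\qquad\sigma=\vt-\arg(q-B),\qquad G=(q-B)\times(\dot q-\dot B).\]
To draw positions, we turn the axes so that the Sun-Jupiter line has polar angle exactly $t$. The asteroid and the planet are then at
\[x=re^{i\ph},\quad\ph=t-\sigma,\qquad Q=e^{i(t-\vt)}(q_P-B).\]
By Lemma \ref{back}(b), part (a) also holds for $Q$. Since $e<1/2$, Kepler's formulas give
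\begin{equation}\label{Q}
\frac R2\le|Q|\le\frac{3R}2,\qquad\Big|\frac{d|Q|}{dt}\Big|\le\frac35\eps^{1/3},\qquad\frac\eps3\le\frac{d\arg Q}{dt}\le4\eps,
\end{equation}
and a full turn of $Q$ takes time $(2\pi+o(1))/\eps$.

Write the potential of the sun and Jupiter as
\[\frac{1-\mu}{|r+\mu\rho e^{i\sigma}|}+\frac{\mu}{|r-(1-\mu)\rho e^{i\sigma}|}=\frac1r+\mu W(r,\sigma,\rho).\]
The Legendre series of $W$ starts with the quadrupole term. So for $r\ge1.1$, uniformly for small $\mu$ and $\rho$ near $1$, we have $\pt_r^jW=O(r^{-3-j})$, and the same bounds hold for the derivatives in $\sigma$ and $\rho$. The equations of motion are
\begin{equation}\label{eq}
\dot r=p,\quad\dot\sigma=\dot\vt-\frac G{r^2},\quad\dot p=\frac{G^2}{r^3}-\frac1{r^2}+\mu W_r+f\cdot e^{i\ph},\quad\dot G=-\mu W_\sigma+x\times f,
\end{equation}
where
\[f=\dt\frac{Q-x}{|Q-x|^3}-e^{i(t-\vt)}\ddot B,\qquad\ddot B=O(\dt R^{-2}).\]
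The RPC3BP is the system \eqref{eq} with $\rho=\dot\vt=1$ and $f=0$. It conserves
\begin{equation}\label{h}
h=E-G,\qquad\text{where}\quad E=\frac{p^2}2+\frac{G^2}{2r^2}-\frac1r-\mu W(r,\sigma,1).
\end{equation}
In the RP4BP, differentiating \eqref{h} and using Lemma \ref{back}(b) gives
\begin{equation}\label{hdot}
\dot h=-x\times f+f\cdot(p+iG/r)e^{i\ph}+O(\dt\eps^{-1/3}r^{-3}),
\end{equation}
as long as $r\ge1.1$ and $p,G$ are bounded.

\subsection{The order of the constants}
Two absolute constants $\theta_0$ and $M$ will be fixed below. Then we take a radius $r_0$ large, and after it $c_0$, $\mu$, $\eps$, $\dt$ small, in this order. We put $I=[-\frac32-2c_0,-\frac32+2c_0]$. In Sections \ref{s:circ} and \ref{s:aim}, the constants $c,C$ and those in $O(\cdot)$ are independent of $r_0,\mu,\eps,\dt$, unless we say otherwise. The symbol $o(1)$ refers to $\eps\to0$, and the constant in $O_\eps(\cdot)$ may depend on everything but $\dt$.

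\section{One revolution in the RPC3BP (S-J-A)}\label{s:circ}

In this section all orbits are those of the RPC3BP.

\subsection{The passage by Jupiter}
For $\mu=0$, $E=0$ and $h=-3/2$, the asteroid moves on a parabola with $G=3/2$:
\begin{equation}\label{parab}
r=\tfrac98(1+\xi^2),\qquad t=\tfrac{27}{16}\big(\xi+\tfrac13\xi^3\big),\qquad\ph=2\arctan\xi,\qquad\sigma=t-\ph.
\end{equation}
Let $\sigma_0$ be the value of $\sigma$ when this parabola enters the disc $r\le r_0$. On the section $\Sigma=\{r=r_0,\ p<0\}$ of the extended phase space we use the coordinates $(\theta,E,h,t)$, where $\theta=\sigma-\sigma_0\bmod2\pi$.

\begin{Def}
An \emph{arc} is a $C^1$ curve in $\Sigma$, parametrized by $\theta\in[-\theta_0,\theta_0]$, on which
\begin{equation}\label{arc}
|E|\le\mu\theta_0,\qquad\Big|\frac{dE}{d\theta}\Big|\le\mu,\qquad\Big|\frac{dt}{d\theta}\Big|\le2,\qquad\Big|\frac{dh}{d\theta}\Big|\le\sqrt\dt,\qquad h\in I.
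\end{equation}
It is \emph{flat} if $h$ is constant on it.
\end{Def}

\begin{Lm}\label{pass}
There is an absolute constant $0<\theta_0\le1/2$ such that the following holds. The orbits starting on a flat arc stay in $r\ge1.11$, turn through an angle $2\pi+O(r_0^{-1/2})$, and leave the disc $r\le r_0$. The values $\sigma^+,E^+,t^+$ at the exit satisfy
\[\Big|\frac{d\sigma^+}{d\theta}\Big|\le2,\qquad\Big|\frac{dt^+}{d\theta}\Big|\le3,\qquad3\mu\le\frac{dE^+}{d\theta}\le C\mu,\qquad|E^+(0)|\le2\mu\theta_0.\]
\end{Lm}

\begin{proof}
For $\mu=0$ we have $W=1/\Delta-1/r-r^{-2}\cos\sigma$, where $\Delta=|r-e^{i\sigma}|$. We first show that along \eqref{parab}
\begin{equation}\label{mel}
-\int_{-\infty}^\infty W_{\sigma\sigma}\,dt>10.
\end{equation}
The integrand is even, $dt=\frac32r\,d\xi$, and
\[-\pt_\sigma^2\frac1\Delta=\frac r{\Delta^3}\Big(\cos\sigma-\frac{3r\sin^2\sigma}{\Delta^2}\Big).\]

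$\bullet$ Let $0\le\xi\le1/2$. Then $r\le45/32$ and $r-1=(1+9\xi^2)/8\ge3\xi/4$. From $\xi-\xi^3/3\le\arctan\xi\le\xi$ we get $|\sigma|\le5\xi/16\le\frac5{12}(r-1)$. Hence $\cos\sigma\ge0.98$ and
\[r\sin^2\sigma\le\Delta^2-(r-1)^2\le r\sigma^2\le\tfrac14(r-1)^2.\]
It follows that $r\sin^2\sigma\le\Delta^2/5$ and $-\pt_\sigma^2(1/\Delta)\ge0.38\,(\frac45)^{3/2}r/(r-1)^3\ge\frac14r/(r-1)^3$. So this range contributes at least
\[\frac38\Big(\frac98\Big)^2\int_0^{1/3}\frac{512\,d\xi}{(1+9\xi^2)^3}=81\Big(\frac14+\frac{3\pi}{32}\Big)>44.\]

$\bullet$ Let $\xi\ge1/2$. By the binomial series, $1/\Delta=r^{-1}|(1-e^{i\sigma}/r)^{-1/2}|^2$ has nonnegative Fourier coefficients. So $|\pt_\sigma^2(1/\Delta)|$ is at most its value $r/(r-1)^3$ at $\sigma=0$. Here $r^2/(r-1)^2\le(45/13)^2<12$ and $r-1\ge9\xi^2/8$. So this range contributes at least $-16\int_{1/2}^\infty\xi^{-2}d\xi=-32$.

$\bullet$ The term $r^{-2}\cos\sigma$ contributes at least $-\int_0^\infty r^{-2}dt=-2\pi/3$ on $\xi\ge0$.

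This proves \eqref{mel}. Now $\dot E=\dot G=-\mu W_\sigma$, so $E^+=E+\mu\kappa(\theta,E,h,\mu)$ with $\kappa$ smooth, and
\[\kappa(\theta,0,-\tfrac32,0)=-\int_{r\le r_0}W_\sigma(r,\sigma+\theta)\,dt\]
along \eqref{parab}. This function of $\theta$ is odd, and it converges in $C^2$ as $r_0\to\infty$. By \eqref{mel} there is an absolute $\theta_0\le1/2$ such that its derivative lies in $[6,C]$ for $|\theta|\le\theta_0$ and all large $r_0$. Given $r_0$, for small $c_0$ and $\mu$ we therefore have $5\le\kappa_\theta\le C$ on the arc, and $|\kappa|\le\theta_0$ at $\theta=0$. With \eqref{arc}, this gives the bounds on $E^+$.

For $\mu=0$ the differences $\sigma^+-\sigma$ and $t^+-t$ depend only on $E$ and $h$. So their derivatives along a flat arc tend to $0$ with $\mu$. The remaining claims hold because the orbits are close to rotated copies of \eqref{parab}.
\end{proof}

\subsection{The excursion}
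We follow the same orbits while $r\ge r_0$. As long as $1\le G\le2$,
\begin{equation}\label{pdot}
\dot p=-r^{-2}(1+O(1/r)).
\end{equation}
So either $r$ increases to infinity, or it increases to a maximum $r_{\max}$ and then decreases to $r_0$. In the second case, integrating $p\,dp=\dot p\,dr$ gives, on both legs,
\begin{equation}\label{p2}
p^2=2\Big(\frac1r-\frac1{r_{\max}}\Big)(1+O(1/r)).
\end{equation}
In both cases $|p|\le2r_0^{-1/2}$, so $\int r^{-2}dt\le Cr_0^{-1/2}$ by \eqref{pdot}. Thus $E$ and $G$ vary by at most $C\mu r_0^{-3/2}\le\mu\theta_0/4$. In particular the condition $1\le G\le2$ never fails.

By Lemma \ref{pass}, $E^+(\theta_0)\ge\mu\theta_0$ and $E^+(-\theta_0)\le-\mu\theta_0$. At a maximum of $r$ we have $E=-1/r_{\max}+O(r_{\max}^{-2})$. So the orbit with $\theta=\theta_0$ escapes, while the one with $\theta=-\theta_0$ has $r_{\max}\le C/\mu<10R$. The function $r_{\max}(\theta)$ is continuous where it is finite, and it tends to infinity as $\theta$ approaches an escaping orbit. Hence, for any $M>10$, there is an interval $\cJ$ on which $10R\le r_{\max}\le MR$, with these two values at its endpoints.

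For $\theta\in\cJ$, we record the following consequences of \eqref{pdot} and \eqref{p2}.
\begin{itemize}
\item[(E1)] Each leg lasts a time of order $r_{\max}^{3/2}$, and so does its part with $r\ge r_{\max}/2$.
\item[(E2)] We have $|p|\le2r^{-1/2}$, and $\int_{r\ge s}r^{-\alpha}dt\le Cs^{3/2-\alpha}$ for $\alpha\ge2$ and $s\ge r_0$. In particular $\ph$ varies by $O(r_0^{-1/2})$.
\item[(E3)] For $r\le2R$ we have $3/(2r)\le p^2\le3/r$. So the trip between $r_0$ and $2R$ takes less than $1.6/\eps$, and the trip between $r_0$ and $R/2$ takes more than $1/(8\eps)$.
\item[(E4)] Throughout the excursion, $|E|\le\mu\theta_0/2$.
\end{itemize}

\subsection{The expansion of arcs}
On the excursion, $\omega:=\dot\sigma=1-G/r^2$ is close to $1$. We take $\sigma$ as the independent variable, and denote $d/d\sigma$ by a prime. Let
\[u=\pt_\theta r,\qquad v=\pt_\theta p,\qquad\gamma=\pt_\theta G=\pt_\theta E,\qquad\tau=\pt_\theta t=\pt_\theta\ph\]
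be the derivatives at fixed $\sigma$. Let $\sigma^1,E^1,t^1$ be the values at the return to $\Sigma$, and put $b=d\sigma^1/d\theta$.

\begin{Lm}\label{var}
For $\theta\in\cJ$,
\[|b|\ge c\eps^{-1/2},\qquad\Big|\frac{dE^1}{d\theta}\Big|\le\frac\mu2|b|,\qquad\Big|\frac{dt^1}{d\theta}\Big|\le\frac32|b|.\]
Moreover, on the inbound leg, $|u|\le C|b|$ and $|\tau|\le C(\eps^{1/2}+r^{-3/4})|b|$.
\end{Lm}

\begin{proof}
Solve \eqref{h} for $G=K(r,p,\sigma)$. Then
\[K_p=p/\omega,\qquad K_r=(r^{-2}-K^2r^{-3}-\mu W_r)/\omega,\qquad K_\sigma=-\mu W_\sigma/\omega,\]
and the equations become $r'=K_p$, $p'=-K_r$, $G'=K_\sigma$, $t'=1/\omega$. With $\omega=1-K/r^2$ and (E2), we find $\omega_r=O(r^{-3})$, $\omega_p=O(r^{-5/2})$, and
\begin{gather*}
K_{pp}=1+O(r^{-2}),\qquad K_{pr}=O(r^{-7/2}),\qquad K_{rr}=-2r^{-3}+O(r^{-4}),\\
K_{\sigma r}=O(\mu r^{-4}),\qquad K_{\sigma p}=O(\mu r^{-11/2}).
\end{gather*}
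The variational equations are $u'=K_{pr}u+K_{pp}v$ and $v'=-K_{rr}u-K_{pr}v$, and we have $\gamma=K_ru+K_pv$. Put $n=(v^2+u^2/r^3)^{1/2}$. Then
\begin{equation}\label{form}
(uv)'=K_{pp}v^2-K_{rr}u^2\ge n^2/2,
\end{equation}
\begin{equation}\label{small}
|\gamma|\le Cr^{-1/2}n,\qquad|\gamma'|\le C\mu r^{-5/2}n,\qquad|\tau'|\le Cr^{-3/2}n.
\end{equation}

Let $N_1^2$ and $N^2$ be the integrals of $n^2\,d\sigma$ over the outbound leg and over the whole excursion. By (E1), there is a point of the outbound leg with $r\ge R$ and $n\le CR^{-3/4}N_1$. There $|\gamma|\le CR^{-5/4}N_1$. By Cauchy-Schwarz and (E2), $\gamma$ varies by at most $C\mu r_0^{-7/4}N_1$ on the outbound leg, and by at most $C\mu r_0^{-7/4}N$ in all. So for small $\eps$,
\begin{equation}\label{gam}
|\gamma|\le C\mu N_1/r_0\ \text{ on the outbound leg},\qquad|\gamma|\le C\mu N/r_0\ \text{ everywhere}.
\end{equation}

Consider either end of the excursion. Let $a$ be the $\theta$-derivative of the value of $\sigma$ there, so that $a=d\sigma^+/d\theta$ or $a=b$. Differentiating the end values of $r,E,t$ in $\theta$, we get
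\begin{equation}\label{end}
u=-K_pa,\qquad\frac{dE}{d\theta}=\gamma+K_\sigma a,\qquad\frac{dt}{d\theta}=\tau+\frac a\omega,\qquad uv=-a\gamma-K_pK_ra^2.
\end{equation}
The last identity follows from the first and $\gamma=K_ru+K_pv$.

At the departure, Lemma \ref{pass} and \eqref{end} give $2\mu\le\gamma\le C\mu$, $|uv|\le1$ and $|\tau|\le7$. By \eqref{gam}, $N_1\ge cr_0$, which is large. So \eqref{form} gives $uv\ge N_1^2/4$ on the whole inbound leg, and $uv\ge N^2/4$ at the return. Now \eqref{end} and \eqref{gam} yield
\[N^2/4\le C\mu|b|N/r_0+Cr_0^{-5/2}b^2,\qquad\text{hence}\quad N\le|b|.\]
By \eqref{gam} and \eqref{end} again, $|dE^1/d\theta|\le C\mu|b|/r_0\le\mu|b|/2$.

On the inbound leg,
\[(u^2)'=2K_{pr}u^2+2K_{pp}uv\ge-Cr^{-7/2}u^2+N_1^2/4.\]
The integral of $r^{-7/2}$ is bounded, the leg has length at least $c/\eps$, and $|u|\le|b|$ at its end. Integrating, we obtain $|u|\le C|b|$ on this leg and $N_1\le C\eps^{1/2}|b|$. In particular $|b|\ge c\eps^{-1/2}$. Finally, \eqref{small}, Cauchy-Schwarz and (E2) give $|\tau|\le CN_1+Cr^{-3/4}N$ on the inbound leg. This is the stated bound on $\tau$. With \eqref{end} it gives the bound on $dt^1/d\theta$.
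\end{proof}

\section{Energy growth in the four-body problem}\label{s:planet}

\subsection{Aiming at the planet}\label{s:aim}
In this subsection the asteroid still follows the RPC3BP. We only compare its position $x(t)$ with the position $Q(t)$ of the true planet.

\begin{Def}
An arc is \emph{safe} if, at each of its points, the angle between $x$ and $Q(t')$ is at least $1/30$ for all $t'\in[t,t+2/\eps]$.
\end{Def}

Take a flat safe arc and $\theta\in\cJ$. By the \emph{last stretch} we mean the part of the inbound leg with $r\le2R$. On it, by (E3) and \eqref{Q}, the function $D=|Q|-r$ satisfies
\begin{equation}\label{D}
\dot D\ge\big(\tfrac{\sqrt3}2-\tfrac35\big)\eps^{1/3},
\end{equation}
and it changes sign. Let $t_*$ be its zero, and put
\[\beta=\arg Q(t_*)-\ph(t_*).\]
We take $\beta$ to be a continuous real function of $\theta\in\cJ$.

\begin{Lm}\label{aim}
If the absolute constant $M$ is large enough, then $\cJ$ contains an interval $\cJ'$ with the following properties.

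(a) As $\theta$ runs over $\cJ'$, the return phase $\sigma^1-\sigma_0$ runs monotonically over $[-2\theta_0,2\theta_0]$ modulo $2\pi$.

(b) On $\cJ'$ we have $\beta=-\eps^{1/3}+O(\eps^{1/2})$ modulo $2\pi$.

(c) On $\cJ'$, the angle between $x(t^1)$ and $Q(t')$ is at least $1/25$ for all $t'\in[t^1,t^1+2/\eps]$.
\end{Lm}

\begin{proof}
By (E1), the values of $t_*$ at the two ends of $\cJ$ differ by at least $(cM^{3/2}-C)/\eps$. By \eqref{arc}, Lemma \ref{pass} and (E2), $\ph(t_*)$ varies by $O(1)$ over $\cJ$. In view of \eqref{Q}, we can fix $M$ so that $\beta$ varies by more than $2\pi$. Then $\beta=-\eps^{1/3}\bmod2\pi$ at some $\theta_*\in\cJ$.

At the crossing, $r$ is of order $R$. Lemma \ref{var} gives $|\tau|\le C\eps^{1/2}|b|$ and $|\pt_\theta D|\le C|b|$ there. By \eqref{D}, the value of $\sigma$ at the crossing has $\theta$-derivative $O(\eps^{-1/3}|b|)$. Also $(\arg Q-\ph)'=O(\eps)$ and $\pt_\theta(\arg Q-\ph)=O(|\tau|)$. Hence
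\[|d\beta/d\theta|\le C\eps^{1/2}|b|,\qquad\text{that is,}\quad|d\beta/d\sigma^1|\le C\eps^{1/2}.\]
So the monotone function $\sigma^1$ covers an interval of length at least $c\eps^{-1/2}$. We can therefore choose $\cJ'$ satisfying (a) on which $|\sigma^1-\sigma^1(\theta_*)|\le10$. Then (b) holds too.

For $t'$ as in (c), (E3) gives $1/(8\eps)\le t'-t_*\le4/\eps$. By \eqref{Q}, in this time the planet turns by at least $1/24$. It is still at least $0.7$ short of a full turn, since a full turn takes time $(2\pi+o(1))/\eps$. Meanwhile $\ph(t^1)-\ph(t_*)=O(r_0^{-1/2})$. With (b), this proves (c).
\end{proof}

\begin{Lm}\label{torque}
Let $\theta\in\cJ'$ and $w=Q-x$. Over the whole revolution from $\Sigma$ to $\Sigma$,
\begin{equation}\label{w}
|w|\ge c\big(\eps^{-1/3}+\eps^{1/3}|t-t_*|\big),\qquad cR\le-\int\frac{x\times w}{|w|^3}\,dt\le CR.
\end{equation}
\end{Lm}

\begin{proof}
Before the last stretch we have $|w|\ge cR$. For $r\le r_0$ and $r\ge2R$ this follows from \eqref{Q}. On the outbound leg with $r\le2R$ it follows from safety. Indeed, less than $2/\eps$ has elapsed since the start, and the direction of $x$ is within $O(r_0^{-1/2})$ of its initial direction. As the revolution lasts at most $C/\eps$, the first bound holds before the last stretch.

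On the last stretch, $|w|\ge|D|\ge c\eps^{1/3}|t-t_*|$. By Lemma \ref{aim}(b), $|w(t_*)|$ is of order $\eps^{-1/3}$, and $\dot w=O(\eps^{1/3})$ while $r\ge R/3$. Together these prove the first bound.

Turn the axes so that $x(t_*)=\ell R$ with $\ell>0$, and put $t=t_*+\eps^{-2/3}s$. For bounded $s$, the velocities of the two bodies change by $o(\eps^{1/3})$. So by Lemma \ref{aim}(b),
\[x/R=\ell+o(1),\qquad\eps^{1/3}w=-i\ell+Vs+o(1),\qquad V=\eps^{-1/3}\dot w(t_*).\]
Here $|V|\le C$, and $\operatorname{Re}V\ge c$ by \eqref{D}. By the first bound, the rescaled integrand is dominated by $C(1+|s|)^{-2}$. Therefore
\[-\frac1R\int\frac{x\times w}{|w|^3}\,dt=-\int_{-\infty}^\infty\frac{\ell\operatorname{Im}(-i\ell+Vs)}{|-i\ell+Vs|^3}\,ds+o(1)=\frac2{|V|}+o(1).\]
For the last step we used $\int(z+Vs)|z+Vs|^{-3}ds=2z_\perp/(|V||z_\perp|^2)$, where $z_\perp$ is the component of $z$ orthogonal to $V$. For $z=-i\ell$ one has $\operatorname{Im}z_\perp=-|z_\perp|^2/\ell$.
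\end{proof}

\subsection{Adding the perturbation}
From now on the orbits are those of the RP4BP, and the constants may depend on $r_0$ and $\mu$.

\begin{Lm}\label{step}
Let $\dt<\dt_0(\eps)$. Every safe arc contains a piece whose orbits return to $\Sigma$ after a time between $c/\eps$ and $C/\eps$. They form there a new safe arc, provided that $h$ remains in $I$. Along each of these orbits, $h$ gains an amount between $c\dt R$ and $C\dt R$, and it oscillates by at most $C\dt R$. Moreover,
\[|H-h|\le C\dt R,\qquad r\ge1.105,\qquad|Q-x|\ge c\eps^{-1/3}.\]
\end{Lm}

\begin{proof}
Replace $h$ on the arc by its value at $\theta=0$. This gives a flat safe arc which is $\sqrt\dt$-close to the given one in $C^1$. Consider its RPC3BP orbits with $\theta\in\cJ'$. They last between $c/\eps$ and $C/\eps$, stay in $1.11\le r\le MR$, keep away from the planet by \eqref{w}, and meet $\Sigma$ transversally.

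Near these orbits, the vector field \eqref{eq} differs from that of the RPC3BP by $O_\eps(\dt)$ in $C^1$, with $t$ counted among the variables. This follows from Lemma \ref{back}(b) and Newton's equations for the massive bodies, which give $\ddot\vt,\dddot B=O_\eps(\dt)$. By Gronwall's inequality, the two return maps differ by $O_\eps(\dt)$ in $C^1$, uniformly in the arc. So the true orbits from the given arc, and their return points, are within $O_\eps(\sqrt\dt)$ of those just considered, in $C^1$ with respect to $\theta\in\cJ'$.

By (E4) and Lemmas \ref{var} and \ref{aim}, the RPC3BP image covers the required range of phases, is safe, and satisfies the first three inequalities of \eqref{arc}, all with room to spare. So the same holds for the true image. The RPC3BP conserves $h$, so the true return value $h^1$ satisfies $|dh^1/d\theta|\le\sqrt\dt+O_\eps(\dt)$. The phase is expanded by a factor larger than $2$, so the fourth inequality holds too. Thus a piece of the image is a safe arc if $h$ remains in $I$.

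Now integrate \eqref{hdot} over the revolution, on which $p$ and $G$ are bounded.
\begin{itemize}
\item The last term gives $O(\dt\eps^{-1/3})$, by (E2).
\item The terms containing $\ddot B$ give $O(\dt R^{-2}\cdot R/\eps)=O(\dt\eps^{-1/3})$.
\item The planet's part of the second term gives $O(\dt\int|w|^{-2}dt)=O(\dt)$, by \eqref{w}.
\item The planet's part of the first term gives an amount between $c\dt R$ and $C\dt R$, by \eqref{w}. The integral of its absolute value is also $O(\dt R)$.
\end{itemize}
Since $\eps^{-1/3}=o(R)$, this proves the claims on $h$. Finally, $B=O(\dt R)$ and $\dot B=O(\dt)$. Comparing \eqref{H} with \eqref{h} and using Lemma \ref{back}(b), we get $H-h=O(\dt R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first construct a safe arc. By \eqref{Q}, during the time interval $[0,2\pi+2/\eps]$ the direction of $Q$ avoids an angular interval of length $1.4$. On a curve in $\Sigma$ with $E=0$, $t=t_0$ and $|\theta|\le\theta_0$, the directions $\ph=t_0-\sigma_0-\theta$ fill an interval of length at most $1$. Choose $t_0\in[0,2\pi]$ so that the two intervals have the same center. Define $h(\theta)$ by requiring that the orbit, continued backward to time $0$, have $H(0)=h_-$. For $\dt=0$ this condition reads $h=h_-$. So the implicit function theorem gives $h=h_-+O_\eps(\dt)$ in $C^1$, and the curve is a safe arc.

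Apply Lemma \ref{step} repeatedly. On each arc $h$ varies by at most $\sqrt\dt$, and on each orbit it gains between $c\dt R$ and $C\dt R$ per revolution. So, before $h$ leaves $I$, we reach an arc on which $h>h_++c_0/2$. Take an orbit ending on this arc. By construction it passes through all the previous arcs, and it has $H(0)=h_-$.

After $j$ revolutions, the time $t-t_0$ lies between $cj/\eps$ and $Cj/\eps$, and $h$ has gained between $cj\dt R$ and $Cj\dt R$. Since $R\eps=\eps^{1/3}$, this proves \eqref{linear}. Let $t_+$ be the first time at which $H=h_+$. Then \eqref{linear} gives $t_+\le C/(\dt\eps^{1/3})$. The bounds on the distances follow from Lemma \ref{step}.
\end{proof}

\appendix
\section{The motion of the massive bodies}

\begin{proof}[Proof of Lemma \ref{back}]
We use the inertial frame, and write $Z=q_P-B$ and $z=q_J-q_S$. Both vectors are multiplied by the same factor $e^{i\Lambda}$ after one period $T=O(1/\eps)$.

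(a) For $\dt=0$, the perturbation of the Kepler equation for $Z$ is $F=O(R^{-4})$. It is $o(1)$ after the rescaling, and the rescaled period is bounded. This gives (a) for $0\le t_0\le T$. It persists for small $\dt$, and it extends to all $t_0$ by periodicity.

(b) We first bound $|e^{i\Lambda}-1|$ from below. Let $\dt=0$, write $Z=r_Pe^{i\phi}$ and $G_P=Z\times\dot Z$, and consider the eccentricity vector $e_P=-iG_P\dot Z-Z/|Z|$. It satisfies
\[\dot e_P=-i(Z\times F)\dot Z-iG_PF,\]
where $F$ is the gradient of
\[\frac{\mu(1-\mu)}{4r_P^3}\big(1+3\cos2(t-\phi)\big)+O(r_P^{-4}).\]
Over one period, the remainder changes $e_P$ by $O(\eps^2)$. The cosine produces terms $e^{\pm2it}A(t)$ with $A=O(\eps^{7/3})$ and $\dot A=O(\eps^{10/3})$. Their integrals are $O(\eps^{7/3})$, by integration by parts. The remaining force is radial. Using $dt=r_P^2\,d\phi/G_P$ and the equation of the limiting ellipse, we get
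\begin{align*}
e_P(T)-e_P(0)&=\frac{3i}4\mu(1-\mu)\int\frac{e^{i\phi}}{r_P^2}\,d\phi+O(\eps^2)\\
&=\frac{3\pi ik\,\mu(1-\mu)}{2G_P^4}\,e_P(0)+o(\eps^{4/3}).
\end{align*}
Now $e_P(T)=e^{i\Lambda}e_P(0)$, $|e_P|=e+o(1)$, and $G_P$ is of order $\eps^{-1/3}$. Hence $|e^{i\Lambda}-1|\ge c\eps^{4/3}$. By continuity this remains true for small $\dt$.

For $\dt>0$ we have $\ddot z=-z/|z|^3+O(\dt R^{-3})$. So the eccentricity vector $e_J$ of $z$ satisfies $\dot e_J=O(\dt\eps^2)$, and
\[|e^{i\Lambda}-1|\,|e_J(t)|=|e_J(t+T)-e_J(t)|\le C\dt\eps.\]
Thus $e_J=O(\dt\eps^{-1/3})$. The total angular momentum is $\mu(1-\mu)\,z\times\dot z+\frac\dt{1+\dt}G_P$, so $z\times\dot z=1+O(\dt\eps^{-1/3})$. The quantities $\rho,\dot\rho,\dot\vt$ are smooth functions of $e_J$, $z\times\dot z$ and $\vt$. They equal $1,0,1$ when $e_J=0$ and $z\times\dot z=1$. This proves (b).
\end{proof}

\end{document}
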